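\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Reals}{{\mathbb{R}}}
\newcommand{\Disk}{{\mathbb{D}}}
\newcommand{\Cmplx}{{\mathbb{C}}}
\newcommand{\Exp}{{\mathbb{E}}}
\newcommand{\Stab}{{\mathcal{S}}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Circular ensembles from inside the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip and Nenciu constructed sparse random unitary matrices whose eigenvalues have density proportional to
$$
\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^\beta
$$
for any given $\beta>0$. We give a short proof of their theorem that uses neither Haar measure nor spectral measures. Moving one parameter off the unit circle turns the characteristic polynomial into a polynomial with unconstrained zeros in the disk, whose law, due to Killip and Kozhan, can be derived in a few lines. The theorem follows by conditioning that parameter to return to the circle. With real parameters, the same argument yields the tri-diagonal model for the Jacobi ensemble.
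\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The eigenvalues in Dyson's three circular ensembles \cite{Dyson} behave like $n$ equal charges on the unit circle $S^1$, held at inverse temperature $\beta=1$, $2$, or $4$. That is, a symmetric function $f$ of the eigenvalues has mean
\begin{equation}\label{E:CE}
\Exp_n^\beta(f)=\frac1{Z_{n,\beta}}\int_{[0,2\pi]^n} f(e^{i\theta_1},\ldots,e^{i\theta_n})\,
\bigl|\Delta(e^{i\theta_1},\ldots,e^{i\theta_n})\bigr|^\beta\,\frac{d\theta_1}{2\pi}\cdots\frac{d\theta_n}{2\pi},
\end{equation}
where $\Delta(z_1,\ldots,z_n)=\prod_{j<l}(z_l-z_j)$ and $Z_{n,\beta}$ is chosen so that $\Exp_n^\beta(1)=1$. This law makes sense for all $\beta>0$. Following the work of Dumitriu and Edelman \cite{DumE} on the real line, Killip and Nenciu \cite{KN} realized it by matrices built from $n$ independent random variables of the following kind.

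\begin{definition}
For $\nu>1$, let $\Theta_\nu$ be the law on the open unit disk $\Disk$ with density $\frac{\nu-1}{2\pi}(1-|z|^2)^{(\nu-3)/2}$. Let $\Theta_1$ be the uniform law on $S^1$.
\end{definition}

\begin{theorem}[Killip--Nenciu]\label{T:1}
Fix $n\geq1$ and $\beta>0$, and take independent $\alpha_k\sim\Theta_{\beta(n-k-1)+1}$, $0\leq k\leq n-1$. Put $\rho_k=\sqrt{1-|\alpha_k|^2}$ and
$$
\Xi_{-1}=[1],\qquad
\Xi_k=\begin{bmatrix}\bar\alpha_k&\rho_k\\ \rho_k&-\alpha_k\end{bmatrix}\quad(0\leq k\leq n-2),\qquad
\Xi_{n-1}=[\bar\alpha_{n-1}].
$$
If $L$ and $M$ are the $n\times n$ unitary matrices
\begin{equation}\label{E:LM}
L=\diag(\Xi_0,\Xi_2,\ldots),\qquad M=\diag(\Xi_{-1},\Xi_1,\ldots),
\end{equation}
then the eigenvalues of $LM$, and also those of $ML$, have the law \eqref{E:CE}.
\end{theorem}

The aim of this paper is a simpler proof of Theorem~\ref{T:1}. The earlier proofs known to us change variables from the $\alpha_k$ to the atoms and weights of a spectral measure, and then integrate the weights out. The difficulty lies in the Jacobian of this change of variables. In \cite{KN} it is circumvented: the case $\beta=2$ is obtained from the Weyl integration formula and the Householder reduction of a Haar unitary matrix, and other $\beta$ are reached through a Toeplitz determinant. (For another treatment of $\beta=2$, see the appendix of \cite{BSZ}.) Forrester and Rains \cite{FR} computed the Jacobian directly, using the moments of the spectral measure and a confluent Vandermonde-type determinant of order $2n-1$. It can also be extracted from Poisson brackets \cite{CS}.

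We do not make this change of variables, and so have no need of weights, orthogonality, or Verblunsky's correspondence between measures and coefficients. Our only Jacobians are the determinant of a linear map with two eigenvalues and the familiar one from the zeros of a polynomial to its coefficients.

The closest earlier work is that of Killip and Kozhan \cite{KK}. They started from the matrices of Theorem~\ref{T:1} and found the law of the eigenvalues after a truncation or a rank-one damping; see also \cite{LV,LLN}. We go in the opposite direction. The relevant part of their computation does not depend on Theorem~\ref{T:1}, and it implies that theorem by a conditioning argument. This deduction, which we have not seen elsewhere, is our contribution. The ingredients are known and are credited where they appear, but we prove all of them, so that the full length of the argument is on view.

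The method also covers the second model of \cite{KN}. For $a,b>-1$, the Jacobi ensemble is the law on $[-2,2]^n$ with density proportional to
\begin{equation}\label{E:JE}
|\Delta(x_1,\ldots,x_n)|^\beta\prod_j(2-x_j)^a(2+x_j)^b.
\end{equation}

\begin{definition}
For $s,t>0$, let $B(s,t)$ be the law on $(-1,1)$ with density proportional to $(1-x)^{s-1}(1+x)^{t-1}$.
\end{definition}

\begin{theorem}[Killip--Nenciu]\label{T:2}
Fix $n\geq1$, $\beta>0$, and $a,b>-1$. Put $\alpha_{-1}=\alpha_{2n-1}=-1$ and take independent $\alpha_0,\ldots,\alpha_{2n-2}$ with
$$
\alpha_k\sim\begin{cases}
B(\tfrac{2n-k-2}{4}\beta+a+1,\ \tfrac{2n-k-2}{4}\beta+b+1)&\text{$k$ even,}\\
B(\tfrac{2n-k-3}{4}\beta+a+b+2,\ \tfrac{2n-k-1}{4}\beta)&\text{$k$ odd.}
\end{cases}
$$
Let $J$ be the symmetric tri-diagonal matrix with diagonal $b_1,\ldots,b_n$ and off-diagonal $a_1,\ldots,a_{n-1}$, where
\begin{align*}
b_{k+1}&=(1-\alpha_{2k-1})\alpha_{2k}-(1+\alpha_{2k-1})\alpha_{2k-2},\\
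a_{k+1}&=\bigl\{(1-\alpha_{2k-1})(1-\alpha_{2k}^2)(1+\alpha_{2k+1})\bigr\}^{1/2}
\end{align*}
{\rm(}the term containing $\alpha_{-2}$ being zero{\rm)}. Then the eigenvalues of $J$ have the law \eqref{E:JE}.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overview and Background Material}\label{S:2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a monic polynomial $P(z)=\prod_{j=1}^k(z-z_j)$, write
$$
P^*(z)=z^k\,\overline{P(1/\bar z)}=\prod_j(1-z\bar z_j)
$$
and
\begin{equation}\label{E:R}
R(P)=\prod_jP^*(z_j)=\prod_j(1-|z_j|^2)\prod_{j<l}|1-z_j\bar z_l|^2.
\end{equation}
Note that $|P^*|=|P|$ on $S^1$. Given numbers $\gamma_1,\gamma_2,\ldots$, the Szeg\H{o} recursion defines monic polynomials by $P_0=1$ and
\begin{equation}\label{E:Rec}
P_k=zP_{k-1}+\gamma_kP_{k-1}^*,\qquad\text{so that}\qquad P_k^*=\bar\gamma_kzP_{k-1}+P_{k-1}^*.
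\end{equation}
As $P_n(0)=\gamma_n$, the zeros of $P_n$ obey
\begin{equation}\label{E:prod}
|z_1\cdots z_n|=|\gamma_n|.
\end{equation}

The characteristic polynomial of $LM$ turns out to be $P_n$, with independent parameters $\gamma_k\sim\Theta_{\beta k+1}$ for $k<n$ and $\gamma_n$ uniform on $S^1$. The last parameter breaks the pattern. In Section~\ref{S:3} we continue the pattern instead, taking $\gamma_n\sim\Theta_{\beta n+1}$, and find the density of the zeros in $\Disk^n$. In Section~\ref{S:4} we condition on $|\gamma_n|$ being close to $1$. By \eqref{E:prod}, this event involves only the moduli of the zeros and pushes all of them to the circle, so the law of their arguments can be read off from the density. Section~\ref{S:5} treats real parameters and is not needed for Theorem~\ref{T:1}.

We use three textbook facts about polynomials. The first two are Rouch\'e's theorem and the continuous dependence of zeros on coefficients. The third is that the holomorphic map from the zeros of a monic polynomial to its coefficients has complex Jacobian $\pm\Delta$, and so real Jacobian $|\Delta|^2$. (Its partial derivatives are the polynomials $-\prod_{l\neq j}(z-z_l)$. Evaluation at the zeros, which has determinant $\pm\Delta$, turns them into a diagonal matrix with determinant $\pm\Delta^2$.)

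%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distribution of the Zeros Inside the Disk}\label{S:3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Stab_k$ be the set of monic polynomials of degree $k$ with all zeros in $\Disk$. The coefficients identify it with an open subset of $\Cmplx^k$, and $\Stab_0=\{1\}$. We first examine a single step of \eqref{E:Rec}. The bijection and the formula for $R$ belong to classical Schur--Cohn theory (cf.~\cite{Simon}); for the Jacobian, see \cite{Fam} and \cite[\S6]{KK}.

\begin{lemma}\label{L:step}
For $k\geq1$, the map $(P,\gamma)\mapsto Q=zP+\gamma P^*$ is a diffeomorphism of $\Stab_{k-1}\times\Disk$ onto $\Stab_k$. Its real Jacobian is $(1-|\gamma|^2)^{k-1}$, and
\begin{equation}\label{E:Rstep}
R(Q)=(1-|\gamma|^2)^kR(P).
\end{equation}
\end{lemma}

\begin{proof}
On $S^1$ we have $|\gamma P^*|<|zP|$, so $Q\in\Stab_k$ by Rouch\'e's theorem. Moreover,
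\begin{equation}\label{E:inv}
\gamma=Q(0),\qquad zP=\frac{Q-\gamma Q^*}{1-|\gamma|^2},\qquad P^*=\frac{Q^*-\bar\gamma Q}{1-|\gamma|^2}.
\end{equation}
Conversely, for any $Q\in\Stab_k$ these formulae define $\gamma\in\Disk$ and a monic $P$ with $Q=zP+\gamma P^*$. As $|\gamma Q^*|<|Q|$ on $S^1$, Rouch\'e's theorem gives $P\in\Stab_{k-1}$.

If $zP=z^k+\sum_{j=1}^{k-1}p_jz^j$, then
\begin{equation}\label{E:coef}
Q=z^k+\sum_{j=1}^{k-1}(p_j+\gamma\bar p_{k-j})z^j+\gamma.
\end{equation}
The Jacobian is therefore $\det(I+T)$, where $T$ is the real-linear map of $\Cmplx^{k-1}$ given by $(Tp)_j=\gamma\bar p_{k-j}$. We may assume $\gamma\neq0$. Since $T^2=|\gamma|^2I$, the space splits into eigenspaces with eigenvalues $\pm|\gamma|$. Multiplication by $i$ exchanges these, so each has real dimension $k-1$, and $\det(I+T)=(1-|\gamma|^2)^{k-1}$.

Finally, let $z_j$ be the zeros of $Q$ and $w_l$ those of $P$. By \eqref{E:inv} we have $Q^*(z_j)=(1-|\gamma|^2)P^*(z_j)$, while $Q^*=\bar\gamma zP+P^*$ gives $Q^*(w_l)=P^*(w_l)$. Thus
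$$
\frac{R(Q)}{(1-|\gamma|^2)^k}=\prod_jP^*(z_j)=\prod_{j,l}(1-z_j\bar w_l)=\prod_l\overline{Q^*(w_l)}=\overline{R(P)},
$$
and $R(P)$ is real.
\end{proof}

\begin{prop}[Killip--Kozhan \cite{KK}]\label{P:disk}
Let $\gamma_k\sim\Theta_{\beta k+1}$, $1\leq k\leq n$, be independent. Then the zeros of $P_n$, listed in random order, have density
\begin{equation}\label{E:disk}
\bigl(\tfrac{\beta}{2\pi}\bigr)^n\,G(z_1,\ldots,z_n)\prod_j(1-|z_j|^2)^{\frac\beta2-1}
\end{equation}
on $\Disk^n$, where
$$
G(z_1,\ldots,z_n)=\prod_{j<l}|z_j-z_l|^2\,|1-z_j\bar z_l|^{\beta-2}.
$$
\end{prop}

\begin{proof}
Applying the lemma $n$ times, we find that $P_n$ has density
$$
\prod_{k=1}^n\frac{\frac{\beta k}{2\pi}(1-|\gamma_k|^2)^{\frac{\beta k}2-1}}{(1-|\gamma_k|^2)^{k-1}}
=n!\bigl(\tfrac{\beta}{2\pi}\bigr)^n\prod_{k=1}^n(1-|\gamma_k|^2)^{k(\frac\beta2-1)}
=n!\bigl(\tfrac{\beta}{2\pi}\bigr)^nR(P_n)^{\frac\beta2-1}
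$$
on $\Stab_n$. Passing to the zeros multiplies this by $|\Delta|^2/n!$. Now use \eqref{E:R}.
\end{proof}

The function $G$ extends continuously to $\overline{\Disk}{}^n$, even when $\beta<2$. Indeed, $|z-w|\leq|1-z\bar w|$ for $z,w\in\overline\Disk$, so each factor is at most $|1-z_j\bar z_l|^\beta$ and tends to zero as $z_j\bar z_l\to1$. For $z,w\in S^1$ the inequality is an equality, whence
\begin{equation}\label{E:G}
G=|\Delta|^\beta\quad\text{on }(S^1)^n.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Proof of Theorem 1}\label{S:4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The link between $LM$ and \eqref{E:Rec} is well known. In the form we need, it combines a result of Cantero, Moral, and Vel\'azquez \cite{CMV} with the reversal of coefficients in \cite[Proposition~B.2]{KN}. Both come out at once if the eigenvalue equation is solved from the bottom row upward. For related uses of transfer matrices, see \cite{GZ} and \cite[\S3.1]{CMNN}.

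\begin{lemma}\label{L:char}
Let $\alpha_0,\ldots,\alpha_{n-2}\in\Disk$ and $\alpha_{n-1}=\eta\in S^1$. Put $\gamma_k=\bar\eta\alpha_{n-1-k}$ for $1\leq k<n$, and $\gamma_n=-\bar\eta$. Then the eigenvalues of $LM$ are simple, and they are the zeros of $P_n$.
\end{lemma}

\begin{proof}
Number the coordinates $0,\ldots,n-1$. Let $z=\zeta^2$ be an eigenvalue with eigenvector $v$, and put $w=\zeta^{-1}Mv$, so that $Mv=\zeta w$ and $Lw=\zeta v$. Let $(x_k,y_k)$ denote $(w_k,v_k)$ for even $k$ and $(v_k,w_k)$ for odd $k$. Block by block, the two equations read
$$
y_0=\zeta x_0,\qquad
\Xi_k\begin{bmatrix}x_k\\ y_{k+1}\end{bmatrix}=\zeta\begin{bmatrix}y_k\\ x_{k+1}\end{bmatrix}\quad(0\leq k\leq n-2),\qquad
\bar\eta x_{n-1}=\zeta y_{n-1}.
$$
The middle one gives $\rho_kx_k=\zeta x_{k+1}+\alpha_ky_{k+1}$ and $\zeta\rho_ky_k=\bar\alpha_k\zeta x_{k+1}+y_{k+1}$. In terms of $u_k=[x_k,\ \eta\zeta y_k]^T$, we therefore have
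$$
u_{n-1}=x_{n-1}\begin{bmatrix}1\\1\end{bmatrix},\qquad
u_k=\frac1{\zeta\rho_k}\begin{bmatrix}z&\gamma_{n-1-k}\\ \bar\gamma_{n-1-k}\,z&1\end{bmatrix}u_{k+1},\qquad
\begin{bmatrix}z&\gamma_n\end{bmatrix}u_0=0.
$$
Hence $x_{n-1}$ determines $v$, so $x_{n-1}\neq0$ and the eigenspace is one-dimensional. By \eqref{E:Rec}, $u_0$ is a non-zero multiple of $[P_{n-1}(z),\ P_{n-1}^*(z)]^T$, and so the last equation says $P_n(z)=0$. Being unitary, $LM$ thus has $n$ distinct eigenvalues, which exhaust the zeros of $P_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
As $ML$ is conjugate to $LM$, we treat only the latter. Let $f$ be a continuous symmetric function on $\overline{\Disk}{}^n$. Write $f(P)$ for its value at the zeros of $P$, and $E$ for its mean at the eigenvalues of $LM$. We must show that $E=\Exp_n^\beta(f)$.

By Lemma~\ref{L:char} and the rotation invariance of $\Theta_\nu$, the number $E$ is the mean of $f(P_n)$ for independent parameters $\gamma_k\sim\Theta_{\beta k+1}$, $k<n$, and $\gamma_n\sim\Theta_1$.

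Take $\gamma_n\sim\Theta_{\beta n+1}$ instead, and condition on $|\gamma_n|>t$. This leaves the parameters independent and changes only the law of $\gamma_n$, which converges weakly to $\Theta_1$ as $t\uparrow1$. Since $f(P_n)$ is a continuous function of $(\gamma_1,\ldots,\gamma_n)\in\overline{\Disk}{}^n$,
$$
E=\lim_{t\uparrow1}\Exp\bigl\{f(P_n)\bigm| |\gamma_n|>t\bigr\}.
$$

We evaluate this conditional mean from \eqref{E:disk}, in polar coordinates. Set
\begin{equation}\label{E:m}
\Omega_t=\{r\in(0,1)^n:r_1\cdots r_n>t\},\qquad dm=\prod_j(1-r_j^2)^{\frac\beta2-1}r_j\,dr_j,
\end{equation}
and
$$
I_f(r)=\int_{[0,2\pi]^n}(fG)(r_1e^{i\theta_1},\ldots,r_ne^{i\theta_n})\,d\theta.
$$
The measure $m$ is finite and $I_f$ is continuous on $[0,1]^n$. By \eqref{E:prod}, the event $|\gamma_n|>t$ is the event $r\in\Omega_t$. The set $\Omega_t$ lies in $(t,1)^n$, and so shrinks to the point $\mathbf 1=(1,\ldots,1)$. Therefore
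$$
E=\lim_{t\uparrow1}\frac{\int_{\Omega_t}I_f\,dm}{\int_{\Omega_t}I_1\,dm}=\frac{I_f(\mathbf 1)}{I_1(\mathbf 1)},
$$
which is $\Exp_n^\beta(f)$ by \eqref{E:G}.
\end{proof}

\begin{remark}
The value of $Z_{n,\beta}$ was not needed, but it follows too. With $\epsilon=1-t^2$, the event $|\gamma_n|>t$ has probability $\epsilon^{\beta n/2}=(\frac\beta{2\pi})^n\int_{\Omega_t}I_1\,dm$. Substitute $1-r_j^2=\epsilon s_j$, so that $0<s_j<1$, and let $\epsilon\downarrow0$. Dominated convergence and Dirichlet's integral give
$$
\frac1{Z_{n,\beta}}=\bigl(\tfrac\beta2\bigr)^n\int_{s_j>0,\ \sum s_j<1}\ \prod_js_j^{\frac\beta2-1}\,ds
=\frac{\Gamma(\frac12\beta+1)^n}{\Gamma(\frac12\beta n+1)}.
$$
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Proof of Theorem 2}\label{S:5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now take real parameters and degree $2n$. In this case $P_k^*(\pm1)=(\pm1)^kP_k(\pm1)$, and so \eqref{E:Rec} gives
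\begin{equation}\label{E:pm1}
P_{2n}(\pm1)=\prod_{k=1}^{2n}\bigl(1+(\pm1)^k\gamma_k\bigr).
\end{equation}
The next lemma is a form of the relations of Szeg\H{o} and Geronimus. Its proof is abridged from \cite[Appendix~B]{KN}.

\begin{lemma}\label{L:J}
With $\alpha_k$ as in Theorem~\ref{T:2}, put $\gamma_k=-\alpha_{2n-1-k}$ for $1\leq k\leq 2n$; in particular, $\gamma_{2n}=1$. Then the zeros of $P_{2n}$ are $e^{\pm i\theta_1},\ldots,e^{\pm i\theta_n}$ with distinct $\theta_j\in(0,\pi)$, and the eigenvalues of $J$ are the numbers $2\cos\theta_j$.
\end{lemma}

\begin{proof}
Form the $2n\times2n$ matrices \eqref{E:LM}; they are real symmetric involutions. By Lemma~\ref{L:char}, the zeros of the real polynomial $P_{2n}$ are the eigenvalues of $LM$ and are simple. By \eqref{E:pm1} they differ from $\pm1$, which proves the first claim.

The space $V=\ker(M-I)$ has the orthonormal basis $\psi_0=e_0$ and
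$$
\psi_k=\sqrt{\tfrac12(1+\alpha_{2k-1})}\;e_{2k-1}+\sqrt{\tfrac12(1-\alpha_{2k-1})}\;e_{2k},\qquad 1\leq k\leq n-1.
$$
The operator $LM+ML=LM+(LM)^{-1}$ commutes with $M$, so it preserves $V$, where its matrix entries are $2\langle\psi_k,L\psi_l\rangle$. From the blocks of $L$, these equal $b_{k+1}$ for $l=k$, $a_{k+1}$ for $l=k+1$, and zero for $l>k+1$. Thus its restriction to $V$ is $J$.

If $v$ is an eigenvector of $LM$ for $e^{i\theta_j}$, then $Mv$ is one for $e^{-i\theta_j}$. Hence $v+Mv\in V$ is non-zero and is an eigenvector of $LM+ML$ for $2\cos\theta_j$. This accounts for all $n$ eigenvalues of $J$.
\end{proof}

For $k<2n$, the variable $\gamma_k$ of this lemma has density proportional to
$$
h_k(\gamma)=\begin{cases}
(1+\gamma)^{\frac{k-1}4\beta+a}\,(1-\gamma)^{\frac{k-1}4\beta+b}&\text{$k$ odd,}\\
(1+\gamma)^{\frac{k-2}4\beta+a+b+1}\,(1-\gamma)^{\frac k4\beta-1}&\text{$k$ even.}
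\end{cases}
$$
As before, we continue the pattern one step further. The outcome is the truncated orthogonal $\beta$-ensemble of \cite{KK}, of which we need only the part with no real zeros.

\begin{prop}\label{P:real}
Let $\gamma_1,\ldots,\gamma_{2n}\in(-1,1)$ be independent with densities proportional to $h_k$, and put $\sigma=\frac{\beta-2}4$. On the event that $P_{2n}$ has no real zero, its zeros $z_1,\ldots,z_n$ in the upper half of $\Disk$ have density proportional to $H\prod_j(1-|z_j|^2)^{\frac\beta2-1}$, where
$$
H=G(z_1,\bar z_1,\ldots,z_n,\bar z_n)^{1/2}\prod_j|1-z_j|^{2(a-\sigma)}\,|1+z_j|^{2(b-\sigma)}.
$$
\end{prop}

\begin{proof}
The map in Lemma~\ref{L:step} and its inverse both preserve reality. For real data, the map $T$ arising from \eqref{E:coef} is $\gamma$ times the reversal of coordinates in $\Reals^{k-1}$, so the Jacobian is $(1+\gamma)^{\lfloor k/2\rfloor}(1-\gamma)^{\lfloor(k-1)/2\rfloor}$. For either parity of $k$, dividing $h_k$ by it leaves
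$$
(1-\gamma^2)^{k\sigma}\,(1+\gamma)^{a-\sigma}\,\bigl(1+(-1)^k\gamma\bigr)^{b-\sigma}.
$$
By \eqref{E:Rstep} and \eqref{E:pm1}, the density of $P=P_{2n}$ is thus proportional to
$$
R(P)^\sigma\,P(1)^{a-\sigma}\,P(-1)^{b-\sigma}.
$$
The linear map $(\operatorname{Re}z,\operatorname{Im}z)\mapsto(z,\bar z)$ has determinant $-2i$, so the passage from $z_1,\ldots,z_n$ to $P$ has Jacobian $2^n|\Delta(z_1,\bar z_1,\ldots,z_n,\bar z_n)|$. Now use \eqref{E:R} and $P(\pm1)=\prod_j|1\mp z_j|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
Let $f$ be a continuous symmetric function with compact support in $(0,\pi)^n$, and let $E(f)$ be its mean at the angles of Lemma~\ref{L:J}. For a real monic $P$ of degree $2n$, put $f(P)=0$ if $P$ has a real zero. Otherwise let $f(P)$ be the value of $f$ at the arguments of the zeros in the upper half-plane. Because the support is compact, $f(P)$ is bounded and is continuous wherever $P(0)\neq0$. Hence, for parameters as in Proposition~\ref{P:real},
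$$
E(f)=\lim_{t\uparrow1}\Exp\bigl\{f(P_{2n})\bigm|\gamma_{2n}>t^2\bigr\}.
$$

When there is no real zero, $\gamma_{2n}=|z_1\cdots z_n|^2$. So, in the notation \eqref{E:m}, the conditional mean equals
$$
\frac{c_t}{m(\Omega_t)}\int_{\Omega_t}K_f\,dm,\qquad
K_f(r)=\int_{(0,\pi)^n}f(\theta)\,H(r_1e^{i\theta_1},\ldots,r_ne^{i\theta_n})\,d\theta,
$$
with $c_t$ independent of $f$. The function $K_f$ is continuous on $[0,1]^n$, so its average over $\Omega_t$ tends to $K_f(\mathbf 1)$. Choosing one $f$ with $K_f(\mathbf 1)>0$ shows that $c_t$ has a finite limit $c$. Consequently $E(f)=cK_f(\mathbf 1)$ for every $f$. As the angles always lie in $(0,\pi)^n$, their density is $cH(e^{i\theta_1},\ldots,e^{i\theta_n})$.

It remains to change variables. For $z_j=e^{i\theta_j}$ and $x_j=2\cos\theta_j$ we have
$$
|1\mp z_j|^2=2\mp x_j,\qquad |z_j-\bar z_j|^2=4-x_j^2,\qquad |z_j-z_l|\,|z_j-\bar z_l|=|x_j-x_l|.
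$$
Together with \eqref{E:G}, these give
$$
H=|\Delta(x_1,\ldots,x_n)|^\beta\prod_j(2-x_j)^{a+\frac12}(2+x_j)^{b+\frac12}.
$$
Since $|d\theta_j|=(4-x_j^2)^{-1/2}|dx_j|$, the eigenvalues $x_j$ of $J$ have the law \eqref{E:JE}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSZ} J.~Breuer, B.~Simon, and O.~Zeitouni,
\textit{Large deviations and sum rules for spectral theory: a pedagogical approach}, arXiv:1608.01467.

\bibitem{CMV} M.~J.~Cantero, L.~Moral, and L.~Vel\'azquez,
\textit{Five-diagonal matrices and zeros of orthogonal polynomials on the unit circle},
Linear Algebra Appl. \textbf{362} (2003), 29--56.

\bibitem{CS} M.~J.~Cantero and B.~Simon,
\textit{Poisson brackets of orthogonal polynomials}, J. Approx. Theory \textbf{158} (2009), 3--48.

\bibitem{CMNN} R.~Chhaibi, P.-L.~M\'eliot, J.~Najnudel, and A.~Nikeghbali,
\textit{Fisher--Hartwig asymptotics and critical moments for the circular beta ensemble}, arXiv:2611.02205.

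\bibitem{DumE} I.~Dumitriu and A.~Edelman,
\textit{Matrix models for beta ensembles}, J. Math. Phys. \textbf{43} (2002), 5830--5847.

\bibitem{Dyson} F.~J.~Dyson,
\textit{Statistical theory of the energy levels of complex systems. I}, J. Math. Phys. \textbf{3} (1962), 140--156.

\bibitem{Fam} A.~T.~Fam,
\textit{The volume of the coefficient space stability domain of monic polynomials},
Proc. IEEE Int. Symp. Circuits and Systems (1989), 1780--1783.

\bibitem{FR} P.~J.~Forrester and E.~M.~Rains,
\textit{Jacobians and rank 1 perturbations relating to unitary Hessenberg matrices},
Int. Math. Res. Not. (2006); arXiv:math/0505552.

\bibitem{GZ} F.~Gesztesy and M.~Zinchenko,
\textit{Weyl--Titchmarsh theory for CMV operators associated with orthogonal polynomials on the unit circle},
J. Approx. Theory \textbf{139} (2006), 172--213.

\bibitem{KK} R.~Killip and R.~Kozhan,
\textit{Matrix models and eigenvalue statistics for truncations of classical ensembles of random unitary matrices},
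Comm. Math. Phys. \textbf{349} (2017), 991--1027; arXiv:1501.05160.

\bibitem{KN} R.~Killip and I.~Nenciu,
\textit{Matrix models for circular ensembles}, Int. Math. Res. Not. (2004), no.~50, 2665--2701; arXiv:math/0410034.

\bibitem{LLN} Y.~Li, M.~Liu, and J.~Najnudel,
\textit{Bulk limits of the truncated circular beta ensembles}, arXiv:2610.27753.

\bibitem{LV} Y.~Li and B.~Valk\'o,
\textit{Edge limits of truncated circular beta ensembles}, arXiv:2310.14995.

\bibitem{Simon} B.~Simon,
\textit{Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory},
American Mathematical Society, Providence, RI, 2005.

\end{thebibliography}

\end{document}
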